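\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{\large\bfseries Congruence Conjectures of Z.-W. Sun for Sums with\\
Generalized Central Trinomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $T_k(b,c)$ be the coefficient of $x^k$ in $(x^2+bx+c)^k$. We confirm a
conjecture of Z.-W. Sun from 2011: for every prime $p>5$,
\[
\sum_{k=0}^{p-1}(-1)^k\binom{2k}{k}^2T_k(1,1)\equiv
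\begin{cases}
4x^2-2p,& p=x^2+15y^2,\\
2p-12x^2,& p=3x^2+5y^2,\\
0,& \leg{-15}{p}=-1
\end{cases}
\pmod{p^2}.
\]
We also prove twelve further congruences of this kind, eight of which involve
quadratic fields of class number four. All of them follow from one theorem on
sums attached to a pair of elliptic curves with complex multiplication. The
proof factors the sum modulo $p^2$ and identifies each factor with the
multiplier of an isogeny lifting Frobenius.
\end{abstract}

\section{Introduction}

For an integer $k\ge0$, the generalized central trinomial coefficient is
\[
T_k(b,c)=[x^k](x^2+bx+c)^k=\sum_{0\le j\le k/2}\binom{k}{2j}\binom{2j}{j}b^{k-2j}c^j .
\]
We write $\leg{\cdot}{p}$ for the Legendre symbol. In representations of primes
by quadratic forms, $x$ and $y$ are integers.

In 2011, Z.-W. Sun \cite{Sun2} found experimentally a new kind of series for
$1/\pi$, for example
\[
\sum_{k=0}^{\infty}\frac{30k+7}{(-256)^k}\binom{2k}{k}^2T_k(1,16)=\frac{24}{\pi}.
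\]
In his series of types I, II and III, the factor $T_k(b,c)$ is multiplied by
$\binom{2k}{k}^2$, $\binom{2k}{k}\binom{3k}{k}$ and
$\binom{2k}{k}\binom{4k}{2k}$, respectively. Chan, Wan and Zudilin \cite{CWZ}
proved these series by combining a product formula of Brafman \cite{Brafman}
with complex multiplication.

Sun \cite{Sun1,Sun2} also made many conjectures which express the truncated
sums, without the linear factor, modulo $p^2$ in terms of binary quadratic
forms. Our first theorem establishes thirteen such evaluations. The first one
was conjectured in \cite{Sun1}; for Sun's predictions on sums like the others,
see \cite{Sun2}.

\begin{theorem}\label{thm:main}
Let $p>3$ be a prime. The following congruences hold modulo $p^2$.

\textup{(i)} If $p\ne5$, then
\begin{equation}\label{eq:15}
\begin{aligned}
\sum_{k=0}^{p-1}(-1)^k\binom{2k}{k}^2T_k(1,1)
&\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}{k}^2T_k(62,1)}{4096^k}
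\equiv\leg{-1}{p}\sum_{k=0}^{p-1}\frac{\binom{2k}{k}^2T_k(194,1)}{4096^k}\\
&\equiv
\begin{cases}
4x^2-2p,& p=x^2+15y^2,\\
2p-12x^2,& p=3x^2+5y^2,\\
0,& \leg{-15}{p}=-1.
\end{cases}
\end{aligned}
\end{equation}

\textup{(ii)} If $p\ne7$, then
\begin{equation}\label{eq:7}
\sum_{k=0}^{p-1}\frac{\binom{2k}{k}^2T_k(1,16)}{(-256)^k}\equiv
\begin{cases}
\leg{-1}{p}(4x^2-2p),& p=x^2+7y^2,\\
0,& \leg{-7}{p}=-1.
\end{cases}
\end{equation}

\textup{(iii)} If $p\ne11$, then
\begin{equation}\label{eq:11}
\sum_{k=0}^{p-1}\frac{\binom{2k}{k}\binom{3k}{k}T_k(46,1)}{512^k}\equiv
\begin{cases}
x^2-2p,& 4p=x^2+11y^2,\\
0,& \leg{-11}{p}=-1.
\end{cases}
\end{equation}

\textup{(iv)} Let $(n,b)$ be one of $(5,18)$, $(7,30)$, $(13,102)$, $(17,198)$,
and put $b^*=b^3/27-b$, so that $b^*=198,\ 970,\ 39202,\ 287298$, respectively.
If $p\nmid nb$, then
\begin{equation}\label{eq:6n}
\begin{aligned}
\sum_{k=0}^{p-1}\frac{\binom{2k}{k}\binom{3k}{k}T_k(b,1)}{b^{3k}}
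&\equiv\leg{-3}{p}\sum_{k=0}^{p-1}\frac{\binom{2k}{k}\binom{3k}{k}T_k(b^*,1)}{b^{3k}}\\
&\equiv
\begin{cases}
(-1)^{A-1}(4Ax^2-2p),& p=Ax^2+\frac{6n}{A}y^2,\ A\in\{1,2,3,6\},\\
0,& \leg{-6n}{p}=-1.
\end{cases}
\end{aligned}
\end{equation}
\end{theorem}

The closest earlier results concern the degenerate case $b^2=4c$, in which
$T_k(b,c)=\binom{2k}{k}(b/2)^k$. Z.-H. Sun \cite{ZHSun} showed that the sum is
then congruent modulo $p^2$ to the square of a truncated ${}_2F_1$ series.
One-variable sums of this sort were evaluated modulo $p^2$ at points with
complex multiplication by Coster and Van Hamme \cite{CvH}, by Kibelbek, Long,
Moss, Sheller and Yuan \cite{KLMSY}, and by Beukers \cite{Beukers}. Other
conjectures of Z.-W. Sun on $T_k(b,c)$ are treated in \cite{ChenWang,WangCui}.
To our knowledge, the evaluations in Theorem~\ref{thm:main} have remained open.

To state the general result, fix $N\in\{2,3,4\}$ and the corresponding row of
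the following table, where $w=t/C$.
\[
\begin{array}{ccccl}
\toprule
N& s& C& u_k& \text{the curve }E_t\\
\midrule
4& 1/2& 16& \binom{2k}{k}^2& V^2+UV+wV=U^3+wU^2\\[1mm]
3& 1/3& 27& \binom{2k}{k}\binom{3k}{k}& V^2+UV+wV=U^3\\[1mm]
2& 1/4& 64& \binom{2k}{k}\binom{4k}{2k}& V^2+UV=U^3+wU\\
\bottomrule
\end{array}
\]
The curve $E_t$ has discriminant $w^N(1-t)$. Given integers $b,c,m$, put
\[
S_p(b,c,m)=\sum_{k=0}^{p-1}\frac{u_kT_k(b,c)}{m^k},\qquad
D_1=b^2-4c,\qquad D_2=(m-Cb)^2-4C^2c .
\]
We assume that $cmD_1D_2\ne0$, and define
\begin{equation}\label{eq:XY}
X=\frac12-\frac{\sqrt{D_2}+C\sqrt{D_1}}{2m},\qquad
Y=\frac12-\frac{\sqrt{D_2}-C\sqrt{D_1}}{2m}.
\end{equation}
Let $d_i$ be the squarefree part of $D_i$, including its sign, and write
\[
\varepsilon_i=\leg{d_i}{p},\qquad \chi=\leg{-N}{p}.
\]

\begin{theorem}\label{thm:general}
Suppose that $E_X$ and $E_Y$ have complex multiplication by orders of
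discriminants $\Delta_X$ and $\Delta_Y$ in the same imaginary quadratic field
$K$. Let $p$ be a prime with $p\nmid6cm\,d_1d_2\Delta_X\Delta_Y$.

\textup{(i)} If $p$ is inert in $K$, then $S_p(b,c,m)\equiv0\pmod{p^2}$.

\textup{(ii)} If $p$ splits in $K$, then
$S_p(b,c,m)\equiv\beta+\bar\beta\pmod{p^2}$, where $\beta\in K$ generates the
square of a prime ideal above $p$.

\textup{(iii)} Suppose that $p$ splits in $K$, that $N\in\{3,4\}$, and that an
automorphism $\gamma$ of $\overline\Q$ interchanges $X$ and $Y$. Define signs
$\delta,\delta'$ by $\gamma\sqrt{\Delta_X}=\delta\sqrt{\Delta_X}$ and
$\gamma\sqrt{-N}=\delta'\sqrt{-N}$. Reduce $E_X$ at a prime above $p$, and put
$a=p^2+1-\#E_X(\FF_{p^2})$. Then
\begin{equation}\label{eq:sign}
S_p(b,c,m)\equiv\varepsilon a\pmod{p^2},\qquad
\varepsilon=
\begin{cases}
\chi^{(1-\delta)/2},&(\varepsilon_1,\varepsilon_2)=(1,1),\\
1,&(\varepsilon_1,\varepsilon_2)=(-1,1),\\
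\chi,&(\varepsilon_1,\varepsilon_2)=(1,-1),\\
\delta\delta'\chi,&(\varepsilon_1,\varepsilon_2)=(-1,-1).
\end{cases}
\end{equation}
Moreover, $a$ is the trace of a generator of the square of a prime ideal above
$p$, and
\begin{equation}\label{eq:norm}
a\equiv2\pmod3\quad\text{if }N=3,\qquad
a\equiv2\pmod8\quad\text{if }N=4\text{ and }32\nmid\Delta_X .
\end{equation}
\end{theorem}

By \cite{CWZ}, Sun's series of types I, II and III all come from pairs of
curves with complex multiplication by a common field. When the units of $K$ are
$\pm1$, part (ii) determines the sum up to sign, and so reduces a conjectured
evaluation modulo $p^2$ to the same evaluation modulo $p$. Part (iii) supplies
the sign under its additional hypotheses. We do not give a formula for the sign
when $N=2$.

Section~2 contains a product congruence and a congruence for multipliers of
isogenies. These are combined in Section~3 to prove Theorem~\ref{thm:general},
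from which Theorem~\ref{thm:main} is deduced in Section~4.

\section{Preliminaries}

Throughout, $p>3$ is a prime. With $(z)_k=z(z+1)\cdots(z+k-1)$, put
\[
F(t)=\sum_{k=0}^{p-1}u_k\Bigl(\frac tC\Bigr)^k
=\sum_{k=0}^{p-1}\frac{(s)_k(1-s)_k}{k!^2}\,t^k .
\]

\subsection{Congruences for truncated Legendre sums}

Congruence \eqref{eq:reflect} and the case $X=Y$ of \eqref{eq:product} below are
due to Z.-H. Sun \cite{ZHSun}. We obtain both congruences by varying a
parameter in a terminating identity, a device used systematically by Mao and
Pan \cite{MaoPan}.

\begin{lemma}\label{lem:product}
For indeterminates $X,Y$, the following hold in $\Z_{(p)}[X,Y]$:
\begin{gather}
\sum_{k=0}^{p-1}\frac{u_k}{C^k}\,T_k\bigl(X+Y-2XY,\;XY(1-X)(1-Y)\bigr)
\equiv F(X)F(Y)\pmod{p^2},\label{eq:product}\\
F(1-X)\equiv\chi F(X)\pmod{p^2}.\label{eq:reflect}
\end{gather}
\end{lemma}

\begin{proof}
Put $c_k(z)=(z)_k(1-z)_k/k!^2$ and $F_z(t)=\sum_{k<p}c_k(z)t^k$, so that
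$F_z(t)\in\Z_{(p)}[z,t]$ and $F=F_s$. If $0\le n\le p-1$ and
$z\in\{-n,n+1\}$, then $F_z(t)=P_n(1-2t)$, where $P_n$ is the Legendre
polynomial.

(i) Write $b'=X+Y-2XY$ and $c'=XY(1-X)(1-Y)$. For $0<X,Y<1$, apply the
classical product formula
\[
P_n(\xi_1)P_n(\xi_2)=\frac1{2\pi}\int_0^{2\pi}
P_n\Bigl(\xi_1\xi_2-\sqrt{(1-\xi_1^2)(1-\xi_2^2)}\,\cos\theta\Bigr)\,d\theta
\]
with $\xi_1=1-2X$ and $\xi_2=1-2Y$. The argument of $P_n$ in the integral is
$1-2(b'+2\sqrt{c'}\cos\theta)$, and the mean value of
$(b'+2\sqrt{c'}\cos\theta)^k$ is $T_k(b',c')$. Hence the polynomial
\[
\sum_{k=0}^{p-1}c_k(z)T_k(b',c')-F_z(X)F_z(Y)\in\Z_{(p)}[z,X,Y]
\]
vanishes at every integer $z$ with $-p<z\le p$. It is therefore divisible by
the monic polynomial $\prod_{-p<j\le p}(z-j)$. At $z=s$, two factors of this
product are divisible by $p$. This proves \eqref{eq:product}.

(ii) Choose $n\equiv-s\pmod p$ with $0\le n\le p-1$. Since $n$ and $p-1-n$ have
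the same parity, $F_z(1-X)-(-1)^nF_z(X)$ vanishes at $z=-n$ and at $z=p-n$. It
is thus divisible by $(z+n)(z+n-p)$, and its value at $z=s$ is divisible by
$p^2$. Finally, $(-1)^n=\chi$, as one checks from the class of $p$ modulo $4$,
$3$ or $8$ for $s=1/2$, $1/3$ or $1/4$.
\end{proof}

The numbers \eqref{eq:XY} satisfy
\begin{equation}\label{eq:bc}
X+Y-2XY=\frac{Cb}{m},\qquad XY(1-X)(1-Y)=\frac{C^2c}{m^2}.
\end{equation}
Since $T_k(\lambda b,\lambda^2c)=\lambda^kT_k(b,c)$, for $p\nmid m$ we obtain
\begin{equation}\label{eq:factor}
S_p(b,c,m)\equiv F(X)F(Y)\pmod{p^2}.
\end{equation}
Replacing $Y$ by $1-Y$ in \eqref{eq:bc} replaces $b$ by $m/C-b$. Thus
\eqref{eq:reflect} gives
\begin{equation}\label{eq:twin}
S_p(m/C-b,c,m)\equiv\chi\,S_p(b,c,m)\pmod{p^2}.
\end{equation}

\subsection{Congruences for multipliers of isogenies}

We recall the classical modular parametrizations; see \cite{BBG,CWZ}. Let
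$q=e^{2\pi i\tau}$, let $\eta$ be Dedekind's function, and put
\[
w=\frac{t(\tau)}{C}
=\Biggl(C+\Bigl(\frac{\eta(\tau)}{\eta(N\tau)}\Bigr)^{24/(N-1)}\Biggr)^{-1}
\in q+q^2\Z[[q]],\qquad
f(\tau)=\sum_{k=0}^{\infty}u_kw^k .
\]
Set $\kappa=1$ for $N=3,4$ and $\kappa=2$ for $N=2$. Then $t$ is a Hauptmodul
for $\Gamma_0(N)=\pm\Gamma_1(N)$, and $f^\kappa$ is a holomorphic modular form
on $\Gamma_0(N)$ of weight $\kappa$ and character $\leg{-N}{\cdot}^\kappa$. The
only zero of $f^\kappa$ lies at the pole of $t$ and has order $\kappa s$ in the
parameter $1/t$. Consequently, for a holomorphic form $G$ of weight $\kappa i$
on $\Gamma_1(N)$,
\begin{equation}\label{eq:degree}
G/f^{\kappa i}\ \text{ is a polynomial in $w$ of degree at most }\kappa si\le i/2 .
\end{equation}
We also have
\begin{equation}\label{eq:fricke}
t\Bigl(-\frac1{N\tau}\Bigr)=1-t(\tau),\qquad
f\Bigl(-\frac1{N\tau}\Bigr)^2=-N\tau^2f(\tau)^2 .
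\end{equation}

Let $t\ne0,1$. On $E_t$, let $Q=(0,0)$, a point of order $N$, and let $\omega$
be the standard invariant differential of the Weierstrass equation. These
equations are normal forms: an isomorphism $(E_t,Q)\to(E_{t'},Q)$ exists only
if $t=t'$, and it is then the identity for $N=3,4$ and $\pm1$ for $N=2$. We
call this property \emph{rigidity}.

Put $L_\tau=\Z N\tau+\Z$. The pair $(\CC/L_\tau,\tau)$ is isomorphic to
$(E_t,Q)$ exactly when $t=t(\tau)$, and under this isomorphism
\begin{equation}\label{eq:omega}
\omega=\pm2\pi i\,f(\tau)\,dz .
\end{equation}
For $N=3,4$ the sign does not depend on $\tau$.

\begin{lemma}\label{lem:hasse}
\textup{(i)} The Hasse invariant of $(E_t,\omega)$ modulo $p$ is $F(t)$.

\textup{(ii)} There is an isogeny $E_t\to E_{1-t}$ of degree $N$ which pulls
$\omega$ back to $\sqrt{-N}\,\omega$.
\end{lemma}

\begin{proof}
(i) The Hasse invariant is the reduction of the normalized Eisenstein series
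$G_{p-1}\equiv1\pmod p$ of weight $p-1$; see \cite[\S2.1]{Katz}. By
\eqref{eq:omega}, its value at $(E_t,\omega)$ is $G_{p-1}(N\tau)/f^{p-1}$. By
\eqref{eq:degree} this is a polynomial in $w$ of degree less than $p$. It is
congruent modulo $p$ to $f/f^p$, hence to $F(t)$ modulo $(p,w^p)$. Comparing
degrees proves (i).

(ii) The map $z\mapsto z/\tau$ sends $L_\tau$ to a sublattice of index $N$ in
$L_{-1/(N\tau)}$. By \eqref{eq:fricke} and \eqref{eq:omega}, this map or its
negative has the required property.
\end{proof}

For an isogeny $\phi:E_t\to E_{t'}$ with dual $\hat\phi$, define $h(\phi)$ by
$\hat\phi^*\omega=h(\phi)\,\omega$. This quantity is multiplicative under
composition. The proof of the next lemma adapts the modular equation argument
of Beukers \cite{Beukers}.

\begin{lemma}\label{lem:modular}
There are polynomials $\Psi\in\Z[w,Z]$ and $R_1\in1+p\Z[w]$ such that
\begin{equation}\label{eq:Psi}
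\Psi(w,Z)\equiv R_1(w)\,Z^p\bigl(Z-F(t)^\kappa\bigr)\pmod{p^2},
\end{equation}
and such that $\Psi(t/C,h(\phi)^\kappa)=0$ for every complex isogeny
$\phi:E_t\to E_{t'}$ of degree $p$ with $\phi(Q)=Q$.
\end{lemma}

\begin{proof}
Put $\rho=(\chi p)^\kappa$, and for $0\le j\le p-1$ set
\[
g_\infty=\frac{f(p\tau)^\kappa}{f(\tau)^\kappa},\qquad
g_j=\frac{f((\tau+j)/p)^\kappa}{f(\tau)^\kappa},\qquad
\Psi=(Zg_\infty-1)\prod_{j=0}^{p-1}(Zg_j-\rho).
\]
Up to a common constant, the functions $f(p\tau)^\kappa$ and
$\rho^{-1}f((\tau+j)/p)^\kappa$ are the $p+1$ terms of the $p$th Hecke operator
applied to $f^\kappa$. They are therefore permuted by $\Gamma_1(N)$ acting in
weight $\kappa$. By \eqref{eq:degree}, the coefficient of $Z^i$ in $\Psi$ is a
polynomial in $w$ of degree at most $i/2$. The elementary symmetric functions
$e_i$ of $g_0,\dots,g_{p-1}$ lie in $\Z[[q]]=\Z[[w]]$. Hence $\Psi\in\Z[w,Z]$.

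Note that $\chi\equiv p\pmod N$. Up to isomorphism of the target, the isogenies
of degree $p$ from the pair $(\CC/L_\tau,\tau)$ are the maps
\[
z\mapsto pz\quad(\tau'=p\tau),\qquad
z\mapsto\chi z\quad\Bigl(\tau'=\frac{\tau+j}{p}\Bigr)
\]
to the pairs $(\CC/L_{\tau'},\tau')$. Their duals are $z\mapsto z$ and
$z\mapsto\chi pz$. By rigidity and \eqref{eq:omega}, $h(\phi)^\kappa$ is either
$1/g_\infty$ or one of the $\rho/g_j$. It is thus a root of $\Psi$.

It remains to prove \eqref{eq:Psi}. The series $g_j$ are all congruent modulo
$1-e^{2\pi i/p}$. Hence
\[
e_{p-1}\equiv0,\qquad e_p\equiv f^{\kappa(1-p)},\qquad
g_\infty\equiv f^{\kappa(p-1)}\pmod p .
\]
As $p\mid\rho$, it follows that $\Psi\equiv e_pZ^p(Zg_\infty-1)\pmod{p^2}$. Let
$R_1$ and $-R_0$ be the coefficients of $Z^{p+1}$ and $Z^p$ in $\Psi$. Then
$R_1=e_pg_\infty\equiv1\pmod p$, so $2-R_1$ is an inverse of $R_1$ modulo
$p^2$. The polynomial $R=R_0(2-R_1)$ has degree at most
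$(p-1)/2+(p+1)/2=p$ and satisfies
\[
\Psi\equiv R_1Z^p(Z-R),\qquad R\equiv1/g_\infty\pmod{p^2}.
\]
On the other hand,
\[
\frac{f(\tau)}{f(p\tau)}=F(t)+(u_p-u_1)w^p+O(w^{p+1}),
\]
and $u_p\equiv u_1\pmod{p^2}$ by the classical congruence
$\binom{ip}{jp}\equiv\binom ij\pmod{p^2}$. Thus $R\equiv F^\kappa$ modulo
$(p^2,w^{p+1})$.

To conclude, it suffices to know that $F^\kappa$ has degree at most $p$ modulo
$p^2$. This is clear for $\kappa=1$. For $N=2$ we have $p\mid u_k$ when
$p/4<k<p$, and $p^2\mid u_k$ when $3p/4<k<p$. So $p^2\mid u_iu_j$ whenever
$i,j<p\le i+j$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Fix an embedding $\overline\Q\subset\overline\Q_p$. Let $W$ be the ring of
integers of the unramified quadratic extension of $\Q_p$, and let $\sigma$ be
its Frobenius automorphism. Since $p\nmid2md_1d_2$, we have $X,Y\in W$ and
$\sigma\sqrt{D_i}=\varepsilon_i\sqrt{D_i}$. Since $p\nmid Cc$, \eqref{eq:bc}
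shows that $X$, $1-X$, $Y$ and $1-Y$ are units. Thus $E_X$ and $E_Y$ are
elliptic curves over $W$. Write $S=S_p(b,c,m)$.

If $p$ is inert in $K$, both curves have supersingular reduction by Deuring's
theorem. Lemma~\ref{lem:hasse}(i) gives $F(X),F(Y)\in pW$, and
\eqref{eq:factor} proves part (i).

From now on let $p$ split, so that $K\subset\Q_p$, and let $\pp$ be the prime
of $K$ determined by this inclusion. We identify an endomorphism with the
element of $K$ by which it multiplies $\omega$. Passing to the dual is then
complex conjugation on $K$.

\subsection{The lift of Frobenius}

Let $t\in\{X,Y,\sigma X,\sigma Y\}$, and let $\OO$ be the endomorphism ring of
$E_t$. Its discriminant is prime to $p$, so $\OO\otimes\Z_p\cong\Z_p\times\Z_p$.
Hence $E_t$ has ordinary reduction, and its $p$-divisible group is the product
of its connected and \'etale parts. In other words, $E_t$ is the Serre--Tate
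canonical lift of its reduction. Homomorphisms between ordinary elliptic curves
lift uniquely to their canonical lifts \cite[Chapter~V, \S3]{Messing}.
Therefore the $p$-power Frobenius lifts to an isogeny
\[
\phi_t:E_t\longrightarrow E_{\sigma t}
\]
over $W$. Its kernel is the connected part $E_t[\pp]$ of $E_t[p]$. Also
$\phi_t(Q)=Q$, because reduction is injective on $N$-torsion.

Put $h_t=h(\phi_t)\in W\cap\overline\Q$. Uniqueness of the lift gives
$h_{\sigma t}=\sigma h_t$. The dual of $\phi_t$ reduces to the Verschiebung, so
$h_t$ reduces to the Hasse invariant. Thus $h_t$ is a unit and
$h_t\equiv F(t)\pmod p$. Lemma~\ref{lem:modular} now gives
$h_t^\kappa\equiv F(t)^\kappa\pmod{p^2}$, and therefore
\begin{equation}\label{eq:hF}
h_t\equiv F(t)\pmod{p^2}.
\end{equation}

The composite $\phi_{\sigma t}\phi_t$ is an endomorphism of $E_t$ lifting the
$p^2$-power Frobenius. Its dual is
\[
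\beta_t:=h_th_{\sigma t}\in\OO .
\]
This element has norm $p^2$ and is a unit at $\pp$. So it generates
$\bar\pp^2$, and
\begin{equation}\label{eq:trace}
\beta_X+\bar\beta_X=p^2+1-\#E_X(\FF_{p^2}).
\end{equation}

We claim that $S\equiv\beta\pmod{p^2}$ in $\Z_p$ for some generator $\beta$ of
$\bar\pp^2$. In each of the following four cases we use \eqref{eq:factor} and
\eqref{eq:hF}.

(a) Let $(\varepsilon_1,\varepsilon_2)=(1,1)$. Then $\sigma$ fixes $X$ and $Y$,
so $h_X$ and $h_Y$ are endomorphisms of degree $p$. Both generate $\bar\pp$,
and we take $\beta=h_Xh_Y$.

(b) Let $(\varepsilon_1,\varepsilon_2)=(-1,1)$. Then $\sigma X=Y$, and we take
$\beta=\beta_X$.

(c) Let $(\varepsilon_1,\varepsilon_2)=(1,-1)$. Then $\sigma X=1-Y$, so
$F(Y)\equiv\chi F(\sigma X)\pmod{p^2}$ by \eqref{eq:reflect}. We take
$\beta=\chi\beta_X$.

(d) Let $(\varepsilon_1,\varepsilon_2)=(-1,-1)$. Then $\sigma t=1-t$ for
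$t=X,Y$. Composing the isogeny of Lemma~\ref{lem:hasse}(ii) with $\hat\phi_t$,
we obtain an endomorphism
\begin{equation}\label{eq:alpha}
\alpha_t=\sqrt{-N}\,h_t\in K,\qquad \alpha_t\bar\alpha_t=Np .
\end{equation}
Since $\sigma$ fixes $K$ and multiplies $\sqrt{-N}$ by $\chi$, we have
\begin{equation}\label{eq:cased}
h_{\sigma t}=\chi h_t,\qquad h_t^2=\chi\beta_t .
\end{equation}
Take $\beta=h_Xh_Y=-\alpha_X\alpha_Y/N\in K$. Then $\beta^2=\beta_X\beta_Y$, so
$\beta$ generates $\bar\pp^2$.

This proves the claim. Since $\bar\beta\in\pp^2\subset p^2\Z_p$, it follows
that $S\equiv\beta+\bar\beta\pmod{p^2}$, which is part (ii).

\subsection{Completion of the proof}

Assume the hypotheses of part (iii). By \eqref{eq:trace}, formula
\eqref{eq:sign} will follow from $\beta=\varepsilon\beta_X$. Cases (b) and (c)
already have this form. For the other two cases we compare $h_Y$ with $h_X$.

By rigidity, two isogenies between curves of our family which have the same
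source and kernel and send $Q$ to $Q$ are equal. If $\delta=1$, the conjugate
isogeny $\phi_X^\gamma$ has source $E_Y$ and kernel $E_Y[\pp]$, so it equals
$\phi_Y$. If $\delta=-1$, we use that $\gamma$ and $\sigma$ commute on
$\Q(X,Y)$. The isogeny $\phi_{\sigma X}^\gamma$ then maps $E_{\sigma Y}$ to
$E_Y$ and has kernel $E_{\sigma Y}[\bar\pp]$. Hence
$\phi_{\sigma X}^\gamma\phi_Y$ has kernel $E_Y[p]$ and fixes $Q$. Since
$\chi p\equiv1\pmod N$, it is multiplication by $\chi p$. We have shown that
\begin{equation}\label{eq:hY}
h_Y=\gamma(h_X)\quad\text{if }\delta=1,\qquad
h_Y=\frac{\chi p}{\gamma(h_{\sigma X})}\quad\text{if }\delta=-1 .
\end{equation}

In case (a), $h_X\in K$ has norm $p$ and $\beta_X=h_X^2$. So \eqref{eq:hY}
gives $h_Y=h_X$ if $\delta=1$, and $h_Y=\chi p/\bar h_X=\chi h_X$ if
$\delta=-1$. Thus $\beta=\chi^{(1-\delta)/2}\beta_X$.

In case (d), we use \eqref{eq:alpha} and \eqref{eq:cased}. If $\delta=1$, then
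$h_Y=\delta'h_X$. If $\delta=-1$, then
\[
h_Y=\frac{\delta'p\sqrt{-N}}{\bar\alpha_X}
=\frac{\delta'\alpha_X\sqrt{-N}}{N}=-\delta'h_X .
\]
Thus $\beta=\delta\delta'h_X^2=\delta\delta'\chi\beta_X$. This proves
\eqref{eq:sign}.

Finally, the point $Q$ shows that $N$ divides $\#E_X(\FF_{p^2})$, so
$a\equiv2\pmod N$. This is \eqref{eq:norm} for $N=3$. For $N=4$ it implies that
$32$ divides $a^2-4p^2$, the discriminant of $\Z[\beta_X]$. If
$32\nmid\Delta_X$, then $\Z[\beta_X]$ has even index in the endomorphism ring
$\OO$ of $E_X$, and so $\bar\beta_X\in\Z+2\OO$. The $p^2$-power Frobenius
therefore acts trivially on the $2$-torsion. Hence $E_X(\FF_{p^2})$ contains
$\Z/2\times\Z/4$, and $a\equiv p^2+1\equiv2\pmod8$. This completes the proof of
Theorem~\ref{thm:general}.

\section{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:twin}, the sums containing $T_k(194,1)$ and $T_k(b^*,1)$ reduce to
those containing $T_k(62,1)$ and $T_k(b,1)$. For each remaining sum we verify
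the hypotheses of Theorem~\ref{thm:general}. The inert primes are then covered
by part (i) of that theorem, and for split primes we must find $\varepsilon$
and $a$. We use standard facts on quadratic forms and singular moduli
\cite{Cox}. In particular, the forms listed in Theorem~\ref{thm:main} cover all
the split primes under consideration.

If $p=Ax^2+By^2$ with $p\nmid AB$, then $(x\sqrt A+y\sqrt{-B})^2$ has norm
$p^2$ and trace prime to $p$. It therefore generates the square of a prime
above $p$. All the fields below have only the units $\pm1$, so
\begin{equation}\label{eq:apm}
a=\pm(4Ax^2-2p)=\pm2(Ax^2-By^2),
\end{equation}
and \eqref{eq:norm} decides the sign.

To detect complex multiplication, put $r(t)=C/(t(1-t))$. By \eqref{eq:bc},
\begin{equation}\label{eq:r}
r(X)+r(Y)=\frac{bm-CD_1}{c},\qquad r(X)r(Y)=\frac{m^2}{c}.
\end{equation}
For $N=4$, the curve $E_t/\langle2Q\rangle$ has the Legendre $j$-invariant
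\begin{equation}\label{eq:j}
\frac{256(1-t+t^2)^3}{t^2(1-t)^2}=\frac{(r(t)-16)^3}{r(t)} .
\end{equation}
Recall that a $2$-isogeny multiplies the discriminant of the endomorphism ring
by $1$, $4$ or $1/4$.

\medskip
(i) Here $N=4$. For $(b,c,m)=(1,1,-1)$ and $(62,1,4096)$, the values of $r$
given by \eqref{eq:r} are $(47\pm21\sqrt5)/2$ and $2048(47\pm21\sqrt5)$. The
corresponding values of \eqref{eq:j} are
\[
\frac{-191025\pm85995\sqrt5}{2}\qquad\text{and}\qquad
\frac{37018076625\pm16554983445\sqrt5}{2},
\]
the singular moduli of discriminants $-15$ and $-60$. Hence
$K=\Q(\sqrt{-15})$, and $\Delta_X,\Delta_Y$ divide $240$.

For the first triple, $(d_1,d_2)=(-3,-15)$. Choose $\gamma$ fixing $\sqrt{-15}$
and negating $\sqrt{-3}$. Then $\delta=1$, and $\varepsilon_2=1$ for split $p$,
so $\varepsilon=1$. For the second triple, $(d_1,d_2)=(15,3)$. Choose $\gamma$
fixing $\sqrt{-15}$ and $\sqrt3$ and negating $\sqrt{15}$. Then $\delta=1$ and
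$\delta'=-1$, and $\chi=\varepsilon_1$ for split $p$. Again \eqref{eq:sign}
gives $\varepsilon=1$ in every case.

In both representations of $p$, the integers $x$ and $y$ have opposite parity.
Thus $x^2-15y^2\equiv1$ and $3x^2-5y^2\equiv-1\pmod4$, respectively. By
\eqref{eq:norm} and \eqref{eq:apm}, $a$ equals $4x^2-2p$ in the first case and
$2p-12x^2$ in the second. This proves \eqref{eq:15}.

\medskip
(ii) Here $N=4$ and $(b,c,m)=(1,16,-256)$. The values of $r$ are the roots of
$r^2-47r+4096$, and \eqref{eq:j} equals $-3375$ at both. Hence
$K=\Q(\sqrt{-7})$, and $\Delta_X,\Delta_Y$ divide $28$. We have
$(d_1,d_2)=(-7,1)$, so $\gamma$ may be taken to be complex conjugation. Then
$\delta=-1$, and $\varepsilon=\chi=\leg{-1}{p}$ for split $p$. Since
$x^2-7y^2\equiv1\pmod4$, we get $a=4x^2-2p$. This proves \eqref{eq:7}.

\medskip
(iii) Here $N=3$ and $(b,c,m)=(46,1,512)$. We have $D_1=33\cdot8^2$ and
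$D_2=728^2$, so $X$ and $Y$ are $-27(1\pm\sqrt{33})/128$. At both points
\[
j(E_t)=\frac{27(9-8t)^3}{t^3(1-t)}=-32768,
\]
and therefore $\Delta_X=\Delta_Y=-11$. Choose $\gamma$ fixing $\sqrt{-11}$ and
negating $\sqrt{33}$. Then $\delta=\varepsilon_2=1$, so $\varepsilon=1$. If
$4p=x^2+11y^2$, squaring $(x+y\sqrt{-11})/2$ shows that $a=\pm(x^2-2p)$.
Exactly one of $x,y$ is divisible by $3$, so
$x^2-2p=(x^2-11y^2)/2\equiv2\pmod3$. Hence $a=x^2-2p$, which proves
\eqref{eq:11}.

\medskip
(iv) Here $N=3$, $c=1$ and $m=b^3$. Put
\begin{align*}
M(\tau)&=r(t(\tau))=q^{-1}+42+783q+8672q^2+\cdots,\\
J(\tau)&=\lambda+18+\frac{81}{\lambda}=q^{-1}+14+79q+352q^2+\cdots,\qquad
\lambda=\Bigl(\frac{\eta(\tau)\eta(2\tau)}{\eta(3\tau)\eta(6\tau)}\Bigr)^4 .
\end{align*}
These are Hauptmoduln for $\Gamma_0(3)$ and $\Gamma_0(6)$ extended by all their
Atkin--Lehner involutions \cite{CN}. The latter group has one cusp and permutes
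$M(\tau)$ and $M(2\tau)$. Their sum and product are therefore polynomials in
$J$, and the displayed coefficients give
\begin{equation}\label{eq:MJ}
M(\tau)+M(2\tau)=J^2-27J+108,\qquad M(\tau)M(2\tau)=J^3 .
\end{equation}

Let $\tau_n=i\sqrt{n/6}$, a Heegner point of level $6$ and discriminant $-24n$.
For $n=5,7,13,17$, the class group has order four and is generated by the
primes above $2$ and $3$. These act on Heegner points as Atkin--Lehner
involutions \cite{Gross}. Hence the real algebraic integer $J(\tau_n)$ is a
rational integer. Numerical evaluation identifies it as $324$, $900$, $10404$
and $39204$, respectively; that is, $J(\tau_n)=b^2$.

Comparing \eqref{eq:MJ} with \eqref{eq:r}, we find that
$\{r(X),r(Y)\}=\{M(\tau_n),M(2\tau_n)\}$. So each of $X,Y$ equals $t(\tau)$ or
$1-t(\tau)$ for some $\tau\in\{\tau_n,2\tau_n\}$. It follows that $E_X$ and
$E_Y$ have complex multiplication by $K=\Q(\sqrt{-6n})$, and that every prime
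factor of $\Delta_X\Delta_Y$ divides $6n$.

We have $D_1=b^2-4$ and $D_2=(b^2-36)(b^2-9)^2$. Thus
\[
(d_1,d_2)=(5,2),\ (14,6),\ (26,2),\ (2,17)\qquad\text{for }n=5,\ 7,\ 13,\ 17 .
\]
Choose $\gamma$ fixing $K$ and $\sqrt{d_2}$ and negating $\sqrt{d_1}$, so that
$\delta=1$. Let $p=Ax^2+By^2$ with $A\mid6$ and $AB=6n$.

For $n=7,13$ we have $-6n=-3d_1$. Hence $\delta'=-1$ and $\chi=\varepsilon_1$,
and \eqref{eq:sign} gives $\varepsilon=1$. For $n=5,17$ we have
$-6n=-3d_1d_2$. Hence $\delta'=-1$ and $\chi=\varepsilon_1\varepsilon_2$, and
\eqref{eq:sign} gives $\varepsilon=\varepsilon_2$. Reducing $Ax^2+By^2$ modulo
$8$ for $n=5$, and modulo $17$ for $n=17$, shows that $\varepsilon_2=-1$
exactly when $3\mid A$. In all four cases, therefore,
\begin{equation}\label{eq:eps}
\varepsilon=-1\quad\Longleftrightarrow\quad 3\mid A\ \text{ and }\ n\equiv2\pmod3 .
\end{equation}

For $A=1,2,3,6$, the number $2(Ax^2-By^2)$ is congruent modulo $3$ to $2$, $1$,
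$2n$, $n$, respectively. By \eqref{eq:norm} and \eqref{eq:apm}, we get
$a=(-1)^{A-1}(4Ax^2-2p)$, except that the sign is reversed when $3\mid A$ and
$n\equiv2\pmod3$. Together with \eqref{eq:eps}, this gives
\[
\varepsilon a=(-1)^{A-1}(4Ax^2-2p).
\]
This proves \eqref{eq:6n} and finishes the proof of Theorem~\ref{thm:main}.

\end{document}
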